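\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem{COR}{Corollary}[section]
\newtheorem{CLA}{Claim}[section]
\newtheorem{PRO}{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par}

\begin{document}
\title{Chv\'atal--Erd\H{o}s conditions for spanning Halin graphs\\ and generalized Halin graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{\textbf{Abstract}.}
A Halin graph consists of a plane tree without vertices of degree 2 and the cycle through its leaves in the order of the embedding. If the cycle may visit the leaves in any order, the graph is a generalized Halin graph. The known degree conditions forcing either structure as a spanning subgraph require degrees linear in the order of the graph. We replace them by conditions on the connectivity $\kappa$ and the independence number $\alpha$ alone. We show that $\kappa\ge(1+o(1))\alpha$ forces a spanning generalized Halin graph. This is asymptotically best possible, and it matches the threshold of Chv\'atal and Erd\H{o}s for a hamiltonian cycle. For the planar problem, we show that connectivity polynomial in $\alpha$ suffices: there is a constant $c$ such that $\kappa\ge c\,\alpha^5\ln(2\alpha)$ forces a spanning Halin graph.

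\section{Introduction}

A \emph{homeomorphically irreducible spanning tree (HIST)} of a graph is a spanning tree in which no vertex has degree 2; see Albertson, Berman, Hutchinson, and Thomassen~\cite{ABHT}. Take a tree on at least four vertices with no vertex of degree 2, and add a cycle whose vertices are exactly its leaves. The result is a \emph{generalized Halin graph}. It is a \emph{Halin graph}~\cite{Halin} if the cycle follows the order of the leaves in a plane embedding of the tree. Halin graphs are hamiltonian-connected~\cite{Barefoot} and almost pancyclic~\cite{BL}, and generalized Halin graphs have hamiltonian prisms~\cite{Kaiser}. It is therefore natural to ask which of the classical conditions for hamiltonicity force these richer spanning subgraphs.

For Whitney's condition the answer is negative. Lov\'asz and Plummer~\cite{LP} expected a spanning Halin graph in every 4-connected plane triangulation, and counterexamples were given in~\cite{CEOT}. For Dirac's condition the answer is essentially positive. For large $n$, Chen, Shan, and Yang~\cite{CSY} found a spanning generalized Halin graph in every 3-connected $n$-vertex graph of minimum degree at least $(2n+3)/5$, and Chen and Shan~\cite{CS} found a spanning Halin graph when the minimum degree is at least $(n+1)/2$. Both proofs use the Regularity Lemma and are confined to dense graphs. There are also results for forbidden pairs. In particular, a theorem of Chen, Han, O, Shan, and Tsuchiya~\cite{CHOST} on $\{K_{1,3},P_5\}$-free graphs covers the 3-connected graphs of independence number at most 2.

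Here we consider the condition of Chv\'atal and Erd\H{o}s~\cite{CE}: a graph $G$ on at least three vertices is hamiltonian if its connectivity $\kappa(G)$ is at least its independence number $\alpha(G)$. This condition does not involve the order of $G$, and it can hold when all degrees are $O(\sqrt{n\ln n})$. Its consequences for pancyclicity were established in~\cite{KS,DMS,Letzter}. We know of no earlier result of this type for Halin graphs or generalized Halin graphs with $\alpha(G)\ge3$. We prove the following two theorems.

\begin{THM}\label{main1}
There is an integer $k_0$ such that, for all $k\ge k_0$, every $k$-connected graph $G$ with
\[
\alpha(G)\le\Big(1-\frac{200}{\ln k}\Big)k
\]
contains a spanning generalized Halin graph. The conclusion can fail when $\alpha(G)=k$.
\end{THM}

\begin{THM}\label{main2}
There is a constant $c$ such that every graph $G$ with $\kappa(G)\ge c\,\alpha(G)^5\ln(2\alpha(G))$ contains a spanning Halin graph.
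\end{THM}

The tree in Theorem~\ref{main1} will have few non-leaves. Contracting them gives an almost spanning wheel-minor.

\begin{COR}\label{wheel}
An $n$-vertex graph satisfying the hypotheses of Theorem~\ref{main1} has a wheel-minor of order at least $(1-2k^{-1/4})n$.
\end{COR}

These results do not imply the degree theorems of~\cite{CSY,CS}, nor do they follow from them. They also stop short of an exact answer. We do not know whether $\kappa(G)\ge\max\{3,\alpha(G)+1\}$ already forces a spanning Halin graph, or even a generalized one, and we have no reason to think that the exponent 5 is optimal.

As in~\cite{CSY}, we write SGHG for \emph{spanning generalized Halin graph}, and $L(T)$ and $S(T)$ for the sets of leaves and non-leaves of a tree $T$. Section 2 gives the example for Theorem~\ref{main1}. Section 3 contains notations and lemmas. Theorems~\ref{main1} and~\ref{main2} are proved in Sections 4 and 5, respectively.

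\section{The sharpness of Theorem~\ref{main1}}

The following graphs satisfy the Chv\'atal--Erd\H{o}s condition and have arbitrarily large minimum degree.

\begin{PRO}
Let $s\ge k\ge2$, and let $G$ be obtained from $k$ disjoint copies of $K_s$ by adding a set $W$ of $k$ vertices, each adjacent to all other vertices. Then $\kappa(G)=\alpha(G)=k$, and $G$ has no SGHG.
\end{PRO}

\begin{proof}
The values of $\kappa$ and $\alpha$ are clear. Suppose that a HIST $T$ and a cycle $C$ on $L(T)$ form an SGHG. If a copy $K$ of $K_s$ contains no leaf of $T$, then at least $3s-(s-1)=2s+1$ edges of $T$ meet $K$. These edges form a forest on $V(K)\cup W$, so $2s+1\le s+k-1$, which is false. Hence $C$ meets all $k$ copies, and so $W\subseteq V(C)$. The set $S(T)$ is connected and avoids $W$, so it lies in a single copy. The vertices of the other copies then have no neighbor in $S(T)$, a contradiction.
\end{proof}

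\section{Notations and Lemmas}

All graphs are finite and simple. For $X\subseteq V(G)$, let $N[X]$ consist of $X$ and all neighbors of its vertices, and let $\alpha(X)=\alpha(G[X])$. The set $X$ is \emph{dominating} if $N[X]=V(G)$. A \emph{cut} is a set $W$ of vertices such that $G-W$ is disconnected. We use K\"onig's theorem and Menger's theorem freely. We also use the Caro--Wei inequality (see~\cite{AS}):
\begin{equation}\label{CW}
\sum_{v\in V(G)}\frac1{deg(v)+1}\le\alpha(G).
\end{equation}

H\"aggkvist and Thomassen~\cite{HT} proved that, for $t\ge1$, any $t$ independent edges of a $(t+1)$-connected graph lie on a common cycle. We recall a known consequence. Its case $t=0$ is the Chv\'atal--Erd\H{o}s theorem.

\begin{LEM}[\cite{CE,HT}]\label{ham}
Let $G$ have at least three vertices, and let $M$ be a matching of size $t\ge0$ in $G$. If $\kappa(G)\ge\alpha(G)+t$, then $G$ has a hamiltonian cycle containing $M$.
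\end{LEM}

\begin{proof}
Assume $t\ge1$, and orient a longest cycle $C$ containing $M$. Suppose that $K$ is a component of $G-V(C)$, and let $W$ be its set of neighbors on $C$. No edge of $E(C)-M$ has both ends in $W$, so $W$ is a cut. Hence at least $\kappa(G)-t$ vertices of $W$ have their outgoing edge outside $M$. By the maximality of $C$, their successors and one vertex of $K$ form an independent set. This set has more than $\alpha(G)$ vertices, a contradiction.
\end{proof}

The next two lemmas describe cuts. A \emph{pack} is a family of pairwise disjoint vertex sets, each of size 1 or 2.

\begin{LEM}\label{pack}
Let $X,Y\subseteq V(G)$ be disjoint nonempty sets with no edge between them, and let $Z\subseteq V(G)$. Put
\[
V_X=N[X]-N[Y],\qquad V_Y=N[Y]-N[X],\qquad V_0=V(G)-V_X-V_Y.
\]
Let $\mathcal P$ be the pack consisting of the single vertices of $V_0-Z$ and the edges of a maximum matching between $V_X-Z$ and $V_Y-Z$. Then $G$ has a cut $W$ with $|W-Z|\le|\mathcal P|$.
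\end{LEM}

\begin{proof}
Let $K$ be a minimum vertex cover of the edges between $V_X-Z$ and $V_Y-Z$, and let $W=(V_0\cup K\cup Z)-(X\cup Y)$. By K\"onig's theorem, $|W-Z|\le|\mathcal P|$. We have $X\subseteq V_X$ and $Y\subseteq V_Y$, and no edge between $V_X$ and $V_Y$ has an end in $X\cup Y$. Thus $W$ separates $X$ from $Y$.
\end{proof}

The bound in the following lemma is independent of the order of $G$. The encoding in its proof is in the spirit of Kleitman and Winston~\cite{KW}.

\begin{LEM}\label{container}
Let $G$ be $k$-connected with $\alpha(G)\le k$. There is a collection of at most $3^{2k+1}$ packs, each with $k$ members, such that every cut of $G$ meets all members of one of these packs.
\end{LEM}

\begin{proof}
Fix a linear order of $V(G)$. Given a cut $W$, split $V(G)-W$ into nonempty sets $A$ and $B$ with no edge between them. Start with $X=Y=U=\emptyset$. Repeatedly take the first vertex outside $U\cup N[X\cup Y]$, and add it to $X$, $Y$ or $U$ according as it lies in $A$, $B$ or $W$. Stop when $|U|=k$ or when no such vertex is left.

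The set $X\cup Y$ is independent, so there are at most $2k$ steps. The word over a three-letter alphabet that records the choices determines $X$, $Y$ and $U$. There are fewer than $3^{2k+1}$ such words, so it suffices to define a suitable pack from $(X,Y,U)$ alone.

If $|U|=k$, take the single vertices of $U$. Otherwise $A\cup B\subseteq N[X\cup Y]$. Since $X\subseteq A$ and $Y\subseteq B$, the sets $X$ and $Y$ are nonempty, and in the notation of Lemma~\ref{pack} we have $A\subseteq V_X$ and $B\subseteq V_Y$. So $W$ contains $V_0$ and meets every edge between $V_X$ and $V_Y$. By Lemma~\ref{pack} with $Z=\emptyset$, the pack $\mathcal P$ has at least $k$ members. We choose $\mathcal P$, and $k$ of its members, by a fixed rule depending only on $X$ and $Y$.
\end{proof}

The remaining two lemmas are used in Section 5. The first reduces the connectivity of $G$ to a set of bounded size.

\begin{LEM}\label{core}
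Let $G$ be $k$-connected with $\alpha(G)\le a$. There is a set $P$ with $k<|P|\le6k^3a^3$ such that $G[X]$ is $k$-connected whenever $P\subseteq X\subseteq V(G)$.
\end{LEM}

\begin{proof}
Remove a maximal independent set from $G$, then one from what remains, and so on, for $k+1$ rounds or until nothing remains. Let $J$ be the set of removed vertices. Then $k<|J|\le2ka$, and every vertex outside $J$ has more than $k$ neighbors in $J$. Join each nonadjacent pair in $J$ by $k$ internally disjoint paths. These may be taken to be induced, so each has at most $2a$ vertices. Let $P$ consist of $J$ and the vertices of these paths. Then $|P|\le2ka+4k^3a^3$. After fewer than $k$ vertices are deleted from $G[X]$, the remaining vertices of $J$ lie in one component, and every other remaining vertex has a neighbor among them.
\end{proof}

\begin{LEM}\label{block}
Let $\alpha(G)\le a$, let $U\subseteq V(G)$ with $|U|\ge8a^2$, and put $D=\lfloor|U|/(8a^2)\rfloor$. There are a vertex $h\in U$ and a set $B\subseteq U$ of neighbors of $h$ such that $G[B]$ is $D$-connected and
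\[
3D\,\alpha(B)\le|B|\le4aD.
\]
\end{LEM}

\begin{proof}
By~(\ref{CW}), some vertex $h$ has at least $|U|/a-1\ge4aD$ neighbors in $U$. Consider the graph induced by exactly $4aD$ of them. While one of its components has a cut with fewer than $D$ vertices, delete that cut. Each deletion increases the number of components, which never exceeds $a$. So at least $3aD$ vertices remain at the end. The independence numbers of the final components have sum at most $a$. Hence the vertex set $B$ of one of them satisfies $|B|\ge3D\alpha(B)>D$, and $G[B]$ is $D$-connected.
\end{proof}

We call $B$ a \emph{block}, $h$ its \emph{hub}, and $D=D(B)$ its \emph{strength}. For $s\ge8a^2$, to \emph{decompose $U$ down to $s$} is to apply Lemma~\ref{block} and remove the block and its hub, repeatedly, as long as at least $s$ vertices remain. In each step we have $D\ge u/(16a^2)$, where $u$ is the current number of vertices. So the step removes at least the fraction $\alpha(B)/(6a^2)$ of these vertices, and it never removes all of them. Therefore the blocks obtained from a nonempty set $U$ satisfy
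\begin{equation}\label{sumalpha}
\sum_B\alpha(B)\le6a^2\ln|U|.
\end{equation}

\section{Proof of Theorem~\ref{main1}}

We show that the non-leaves of a HIST can be removed with almost no loss of connectivity.

\begin{THM}\label{keep}
Let $k$ be sufficiently large. Every $k$-connected $n$-vertex graph $G$ with $\alpha(G)\le k$ has a HIST $T$ such that $|S(T)|\le2k^{-1/4}n$ and
\[
\kappa\big(G[L(T)]\big)\ge\Big(1-\frac{200}{\ln k}\Big)k.
\]
\end{THM}

Under the hypotheses of Theorem~\ref{main1}, Lemma~\ref{ham} gives a hamiltonian cycle of $G[L(T)]$, which forms an SGHG with $T$. So Theorem~\ref{main1} and Corollary~\ref{wheel} follow from Theorem~\ref{keep} and Section 2.

\medskip
We now prove Theorem~\ref{keep}. By Lemma~\ref{ham}, $G$ has a hamiltonian cycle $Q$. It serves only to reserve leaves for the non-leaves of $T$. For $X\subseteq V(G)$, let $X^+$ be the set of vertices at distance at most 2 from $X$ along $Q$. Put
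\[
\ve=200/\ln k,\qquad q=k^{-1/3},\qquad r=\lceil\log_2k\rceil.
\]
Let $R_0,\dots,R_r$ be independent random sets, each containing every vertex independently with probability $q$. Their union $R$ contains the vertices independently, each with probability at most $(r+1)q\le k^{-1/4}$. All $o(1)$ terms below tend to 0 as $k\to\infty$, uniformly in $G$.

The proof has four steps. We show that $R$ takes little from every cut, choose vertices of $R$ that have private neighbors, show that they form a connected dominating set, and complete the tree. Step 3 follows the layering argument of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler, and Kuhn~\cite{CGGHK}.

\step{Step 1. Preserving all cuts}

\begin{CLA}\label{thin}
With probability $1-o(1)$, every cut $W$ of $G$ satisfies $|W-R^+|\ge(1-\ve)k$.
\end{CLA}

\begin{proof}
Suppose that $W$ violates this, and take a pack from Lemma~\ref{container} all of whose members meet $W$. More than $\ve k$ of its members meet $R^+$. If $F$ is the union of the pack, then $|F^+|\le10k$ and $|R\cap F^+|>\ve k/5$. For a fixed pack this has probability at most
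\[
2^{10k}\big(k^{-1/4}\big)^{\ve k/5}=2^{10k}e^{-10k}.
\]
Since $9\cdot2^{10}<e^{10}$, the sum over all $3^{2k+1}$ packs is $o(1)$.
\end{proof}

\step{Step 2. Reserving leaves}

Let $A_0$ be the set of vertices $v$ with $R_0\cap\{v\}^+=\{v\}$. The two neighbors of such a vertex on $Q$ are its \emph{mates}.

For $1\le i\le r$, put $Z_i=(R_0\cup\dots\cup R_{i-1})^+$. Let $A_i$ be the set of vertices $v\in R_i-Z_i$ such that, in at least one direction along $Q$, neither of the next two vertices belongs to $R_i$. Fix such a direction, and call the next vertex in it the \emph{mate} of $v$. Put $S_i=A_0\cup\dots\cup A_i$.

\begin{CLA}\label{mates}
No mate lies in $S_r$, and distinct vertices of $S_r$ have no common mate.
\end{CLA}

\begin{proof}
Let $u$ be a mate of $v\in A_i$. By definition, $u\notin R_i$. For $j<i$ we have $u\notin R_j$, since $v\notin Z_i$. For $j>i$ we have $u\in Z_j$, so $u\notin A_j$. Suppose that $u$ is also a mate of $v'\in A_j$, where $v'\ne v$ and $j\ge i$. Then $v,u,v'$ are consecutive on $Q$. If $j>i$, then $v'\in Z_j$, which is impossible. If $j=i$, then $v'\in R_i$ contradicts the choice of $u$ as a mate of $v$.
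\end{proof}

\begin{CLA}\label{dom}
With probability $1-o(1)$, the set $A_0$ is dominating.
\end{CLA}

\begin{proof}
A vertex $v$ of degree $d\ge k$ has at least $d/9$ neighbors $u$ whose sets $\{u\}^+$ are pairwise disjoint. They belong to $A_0$ independently, each with probability $q(1-q)^4\ge q/2$. So $v$ has no neighbor in $A_0$ with probability at most $e^{-qd/18}\le 1/(k^2(d+1))$. By~(\ref{CW}), the sum over all $v$ is at most $1/k$.
\end{proof}

\step{Step 3. Connecting the dominating set}

\begin{CLA}\label{conn}
With probability $1-o(1)$, the graph $G[S_r]$ is connected.
\end{CLA}

\begin{proof}
Fix $1\le i\le r$ and condition on $R_0,\dots,R_{i-1}$. Assume that $A_0$ is dominating, that every cut has at least $k/2$ vertices outside $Z_i$, and that $G[S_{i-1}]$ is disconnected. The first two assumptions hold whenever the events of Claims~\ref{thin} and~\ref{dom} occur.

Let $X$ be the vertex set of a component of $G[S_{i-1}]$. Apply Lemma~\ref{pack} with $Y=S_{i-1}-X$ and $Z=Z_i\supseteq S_{i-1}$. The resulting pack avoids $Z_i$ and has at least $k/2$ members. As $X\cup Y$ is dominating, $V_0=N[X]\cap N[Y]$. Thus each member is the interior of a path from $X$ to $Y$.

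For a member $e$, there are at most 16 other members $f$ with $e^+\cap f^+\ne\emptyset$. So we can select at least $k/34$ members $e$ whose sets $e^+$ are pairwise disjoint. For these members the events $R_i\cap e^+=e$ are independent, and each has probability at least $q^2(1-q)^8\ge q^2/2$. Such an event implies $e\subseteq A_i$. Hence $X$ is joined to $Y$ in $G[S_i]$, except with probability at most $\exp(-k^{1/3}/68)$.

There are at most $k$ components in each of the $r$ rounds, so the probability of any such failure is $o(1)$. Since $A_0$ is dominating, every component of $G[S_i]$ contains a component of $G[S_{i-1}]$. If there is no failure, the number of components is at least halved in each round until it equals 1. As $2^r\ge k$, the claim follows.
\end{proof}

\step{Step 4. Forming the HIST}

By Markov's inequality, $|R|\le2k^{-1/4}n$ with probability at least $1/2$. Fix an outcome for which this holds together with the events of Claims~\ref{thin}, \ref{dom} and~\ref{conn}.

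Let $T_0$ be a minimal tree in $G[S_r]$ containing $A_0$. All its leaves lie in $A_0$. Join every vertex of $T_0$ to its mates, and join each remaining vertex of $G$ to a neighbor in $A_0$. By Claim~\ref{mates}, this gives a spanning tree $T$. If $T_0$ is a single vertex, then $T$ is a star with at least $k$ leaves. Otherwise, each vertex of $A_0$ has a neighbor in $T_0$ and two mates, and each other vertex of $T_0$ has two neighbors in $T_0$ and one mate. So $T$ is a HIST with $S(T)=V(T_0)\subseteq R$.

If $W$ is a cut of $G[L(T)]$, then $W\cup S(T)$ is a cut of $G$, and Claim~\ref{thin} gives $|W|\ge(1-\ve)k$. Moreover, $|L(T)|-1\ge(1-2k^{-1/4})k-1\ge(1-\ve)k$. This proves Theorem~\ref{keep}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{main2}}

In the planar case the cycle cannot be chosen after the tree. We cover almost all of $G$ by blocks, inside which the leaves can be rearranged freely, and we join the blocks by configurations that preserve planarity.

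Let $a=\alpha(G)$, and put
\[
k=\lceil c\,a^5\ln(2a)\rceil,\qquad \sigma=\lceil25a^2\ln k\rceil,\qquad \ell=80a^2\sigma.
\]
Then $G$ is $k$-connected. Since $\ln k=O(\ln c+\ln(2a))$, we can choose the absolute constant $c$ so large that
\begin{equation}\label{kbig}
k\ge25a(\sigma+\ell)+\sigma^2 .
\end{equation}
In particular, $k\ge2560a^5$.

\step{Step 1. Partitioning the vertices}

Take $P$ from Lemma~\ref{core}, and decompose $V(G)-P$ down to $k^2$. Call the resulting blocks \emph{outer}; there may be none. Number them $B_1,B_2,\dots$ in the reverse order of their removal. Their strengths satisfy $D_1\le D_2\le\cdots$ and $D_1\ge k^2/(16a^2)$. Just before $B_j$ was removed, at least $jD_1$ vertices remained. Hence
\begin{equation}\label{Dj}
D_j\ge\frac{jk^2}{256a^4}\ge10ajk .
\end{equation}
Call $B_j$ \emph{dependent} if, for some $i>j$, there is a matching of size at least $D_j/a$ between $B_i$ and $B_j$.

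\begin{CLA}
At most $a$ outer blocks are not dependent.
\end{CLA}

\begin{proof}
Suppose that there are $a+1$ of them. For each pair $B_i,B_j$ among these with $i>j$, delete a vertex cover of the edges between them of size less than $D_j/a$. Each of the blocks loses fewer vertices than its strength, so it keeps a vertex. These $a+1$ vertices are independent, a contradiction.
\end{proof}

Let $U_0$ consist of $P$ and the fewer than $k^2$ vertices left by this decomposition. Then $k<|U_0|\le k^4$. Decompose $U_0$ down to $\ell$. This gives at least one block, and leaves a set $\Lambda$ with $|\Lambda|<\ell$. Now $V(G)$ is partitioned into blocks, hubs and $\Lambda$, and every block has strength at least $10\sigma$.

The \emph{main} blocks are those obtained from $U_0$ and the outer blocks that are not dependent. By~(\ref{sumalpha}) and the claim,
\begin{equation}\label{sigma}
\sum_{B\text{ main}}\alpha(B)\le24a^2\ln k+a^2\le\sigma .
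\end{equation}
In particular, there are at most $\sigma$ main blocks. Let $G_1$ be the subgraph induced by $U_0$ and the main blocks. It is $k$-connected by Lemma~\ref{core}. At most $\sigma+\ell$ of its vertices lie outside the main blocks.

\step{Step 2. Links}

A \emph{link} from a block $B$ to another block $B'$ consists of three independent edges $xx'$, $yy'$, $zz'$, with $x,y,z\in B$ and $x',y',z'\in B'$, such that $z$ is adjacent to $x$, and $z'$ is adjacent to $x'$ or to $y'$. A \emph{link} from $B$ to a vertex $v\in\Lambda$ consists of three neighbors $x,y,z\in B$ of $v$ such that $z$ is adjacent to $x$. In this case we put $x'=y'=z'=v$. We call $B$ the \emph{parent} of the link, and $B'$ or $v$ its \emph{child}.

\begin{CLA}\label{link}
Every matching of size at least $\alpha(B)+\alpha(B')+1$ between blocks $B$ and $B'$ contains a link from $B$ to $B'$. Any $\alpha(B)+2$ neighbors in $B$ of a vertex $v\in\Lambda$ contain a link from $B$ to $v$.
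\end{CLA}

\begin{proof}
In the graph induced by the ends of the matching in $B$, at most $\alpha(B)$ vertices are isolated. The same holds in $B'$, with $\alpha(B')$. So some matching edge $zz'$ has neither end isolated in these two graphs. Choose a matching edge $xx'$ with $x$ adjacent to $z$. If $x'$ is adjacent to $z'$, let $yy'$ be any third matching edge. Otherwise, choose a matching edge $yy'$ with $y'$ adjacent to $z'$. For the second statement, take two adjacent vertices among the given neighbors, and any third one.
\end{proof}

In Steps 3--5 we choose pairwise vertex-disjoint links. A vertex is \emph{used} if it lies in a link already chosen. The \emph{load} of a block is the number of chosen links of which it is the parent.

\step{Step 3. Linking the main blocks}

Fix a main block as the \emph{root}, and declare it \emph{attached}. Suppose that some main block is not yet attached. Let $\sigma_1$ and $\sigma_2$ be the sums of $\alpha(B)$ over the attached and the unattached main blocks, respectively. Let $A$ be the set of unused vertices of the attached blocks, and let $A'$ be the union of the unattached main blocks. Fewer than $\sigma_1$ links have been chosen, and they avoid $A'$. Hence
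\[
|A|\ge30\sigma\sigma_1-6\sigma_1>2\sigma_1\sigma_2
\quad\text{and}\quad
|A'|\ge30\sigma\sigma_2>2\sigma_1\sigma_2 .
\]
Suppose that the edges between $A$ and $A'$ have a vertex cover of size at most $2\sigma_1\sigma_2$. Together with $V(G_1)-A-A'$, it forms a cut of $G_1$ of size at most $\sigma^2/2+7\sigma+\ell<k$, which is impossible.

So there is a matching of size greater than $2\sigma_1\sigma_2$ between $A$ and $A'$. The sum of $\alpha(B)+\alpha(B')$ over all pairs of an attached block $B$ and an unattached main block $B'$ is at most $2\sigma_1\sigma_2$. Thus more than $\alpha(B)+\alpha(B')$ edges of the matching join one such pair. By Claim~\ref{link}, we can choose a link from $B$ to $B'$ on unused vertices. Declare $B'$ attached, and repeat until all main blocks are attached. At the end, each block $B$ has load at most $\sigma\le D(B)/10$.

\step{Step 4. Absorbing the vertices of $\Lambda$}

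Call a main block $B$ \emph{full} if its current load is at least $D(B)/4$. We treat the vertices $v\in\Lambda$ in turn. At most $\sigma+\ell$ links are chosen in Steps 3 and 4. Since $|B|\le4aD(B)$, the full blocks contain at most $16a(\sigma+\ell)$ vertices in total. Also, at most $6(\sigma+\ell)$ vertices are used.

The vertex $v$ has at least $k$ neighbors in $G_1$. So, by~(\ref{kbig}) and~(\ref{sigma}), the number of its unused neighbors in main blocks that are not full is at least
\[
k-23a(\sigma+\ell)>2\sigma\ge\sum_{B\text{ main}}(\alpha(B)+1).
\]
One such block $B$ contains at least $\alpha(B)+2$ of them. By Claim~\ref{link}, we can choose a link from $B$ to $v$ on unused vertices. After this step, each block $B$ has load at most $D(B)/4+1$, and at most $k$ vertices are used.

\step{Step 5. Linking the dependent blocks}

Treat the dependent blocks $B_j$ in increasing order of $j$. By~(\ref{Dj}), there is a matching of size at least $10jk$ between $B_j$ and some $B_i$ with $i>j$. At most $k+6j$ vertices are used, so at least $2a+1$ edges of this matching have both ends unused. Choose a link from $B_i$ to $B_j$ among them. In total, this step adds at most $i\le D_i/10$ to the load of $B_i$.

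Every vertex of $\Lambda$, and every block except the root, is now the child of exactly one link. Starting from a dependent block and passing to parents, the index increases until a main block is reached. So the links arrange the blocks and the vertices of $\Lambda$ in a rooted tree. A block of strength $D$ has load $\lambda\le0.35D+1$. As $D\ge10\sigma\ge250a$, we obtain
\begin{equation}\label{load}
D\ge a+2\lambda+2 .
\end{equation}

\step{Step 6. Forming the Halin graph}

A \emph{branch} is a rooted tree in $G$, with the children of each vertex linearly ordered, such that every non-leaf has at least two children and any two leaves that are consecutive in the resulting left-to-right order are adjacent in $G$. Its first and last leaves are its \emph{ends}. A single vertex is a branch, and reversing all the orders of a branch gives a branch.

\begin{CLA}\label{branch}
For each chosen link, with vertices $x,y,z,x',y',z'$, there is a branch with root $z'$ and ends $x',y'$ whose vertex set consists of the child of the link, all descendants of this child, and the hubs of all blocks among these.
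\end{CLA}

\begin{proof}
We use induction from the bottom of the tree of links. If the child is a vertex of $\Lambda$, this vertex is the required branch. So let the child be a block $B'$ with hub $h$, strength $D$ and load $\lambda$.

For $1\le i\le\lambda$, let $x_i,y_i,z_i,x_i',y_i',z_i'$ be the vertices of the $i$th link with parent $B'$, and let $F_i$ be its branch, ordered from $x_i'$ to $y_i'$. Give $z_i$ two children: first the leaf $x_i$, and then the root $z_i'$ of $F_i$. The edges $z_ix_i$, $z_iz_i'$ and $x_ix_i'$ exist, so this is a branch $F_i^*$. Its ends are $x_i$ and $y_i'$, and $y_i'$ is adjacent to $y_i$.

Let $G^*$ be obtained from $G[B']-\{z',z_1,\dots,z_\lambda\}$ by adding those edges of the matching
\[
M=\{x'y',x_1y_1,\dots,x_\lambda y_\lambda\}
\]
that are not already present. By~(\ref{load}), $\kappa(G^*)\ge D-\lambda-1\ge\alpha(G^*)+|M|$. So Lemma~\ref{ham} gives a hamiltonian cycle of $G^*$ containing $M$. Delete $x'y'$ from it. In the resulting path from $x'$ to $y'$, replace each $x_i$ by $F_i^*$, ordered so that its end $y_i'$ is next to $y_i$.

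We obtain a sequence of disjoint branches in which the last leaf of each is adjacent in $G$ to the first leaf of the next. All their roots lie in $B'$ and are therefore adjacent to $h$. The first and last branches are the single vertices $x'$ and $y'$. One of these two vertices is adjacent to $z'$; by symmetry, let it be $y'$. Make the roots of all the other branches, in order, the children of $h$. There are at least two of them. Finally, give $z'$ the children $h$ and $y'$, in this order. This is the required branch.
\end{proof}

Apply the same construction to the root block, omitting $z'$ and $x'y'$. We get a hamiltonian cycle through the edges $x_iy_i$. Delete from it an edge that is not one of these, replace each $x_i$ by $F_i^*$ as before, and make the roots of all the resulting branches the children of the hub.

This gives a branch $T$ spanning $G$ whose two ends are adjacent and whose root has at least three children. Hence $T$ is a HIST. In the plane embedding given by the orders of the children, the leaves of $T$ form a cycle of $G$ in their cyclic order. The union of $T$ and this cycle is a spanning Halin graph of $G$. This proves Theorem~\ref{main2}. \hfill$\blacksquare$

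\end{document}
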